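\documentclass[a4paper, leqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{define}[thm]{Definition}
\newcommand{\Var}{\operatorname{Var}}

\title[Laplacian growth with finitely many needles]{Asymptotic shape of Laplacian growth with finitely many needles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behaviour of the needle model of Laplacian growth,
$$\frac{dl_j}{dt}=|f''(\zeta_j)|^{-\eta/2},\qquad j=1,\dots,N,$$
for arbitrary directions of the needles. Every solution converges, after rescaling, to a self-similar star. Arbitrarily many needles can survive. Nevertheless, for $\eta=1$ and generic data, the effective number of survivors is at most six. For equally spaced directions we find all $\eta$ for which the regular star attracts every solution.
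\end{abstract}

\maketitle

\section{Introduction}

Fix angles $\alpha_1<\dots<\alpha_N<\alpha_{N+1}:=\alpha_1+2\pi$. To a non-zero vector $l\in[0,\infty)^N$ we associate the \textit{star}
$$S(l):=\bigcup_{j=1}^N\,[0,l_je^{i\alpha_j}],$$
whose segments are called \textit{needles}. Let $f(z)=Cz+O(1)$ be the conformal map of $\{|z|>1\}$ onto $\mathbb{C}\setminus S(l)$, where $C=C(l)>0$ is the logarithmic capacity. If $l_j>0$, let $\zeta_j$ be the point of the unit circle that corresponds to the tip $l_je^{i\alpha_j}$. The strength of the equilibrium field at this tip is proportional to $|f''(\zeta_j)|^{-1/2}$. For a parameter $\eta>0$, the \textit{needle model} is the system
\begin{equation}\label{model}
\frac{dl_j}{dt}=|f''(\zeta_j)|^{-\eta/2},\qquad l_j(0)>0,\qquad j=1,\dots,N.
\end{equation}
The value $\eta=1$ corresponds to ordinary Laplacian growth.

The model describes how the main branches of a growing cluster screen each other. A heuristic argument of Ball \cite{ball} suggests that no more than six such branches can coexist. Derrida and Hakim \cite{DH} studied equally spaced needles with two alternating lengths, and found that for $\eta=1$ equal growth becomes unstable when there are more than six needles. Carleson and Makarov \cite{CM} took up the needle model together with its geodesic counterpart, and investigated stationary solutions and their stability. For related models, see \cite{GS,KKMF}.

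The stability analysis of symmetric stars leaves three questions unanswered. Does an arbitrary solution have a limit shape? Does the bound six hold for arbitrary directions and initial lengths? When is the regular star a global attractor? As far as we know, these questions have remained open for general $N$. In this article we answer the first and the third completely, and the second for generic data.

To state the results, we set
$$q:=1+\frac2\eta,\qquad a_k:=\frac{\alpha_{k+1}-\alpha_k}{\pi},\qquad a_*:=\min_k a_k,$$
and
\begin{equation}\label{weights}
m_j:=\frac{l_j}{2|f''(\zeta_j)|},\qquad p_j:=\frac{l_j^q}{\sum_i l_i^q},
\end{equation}
with $m_j:=0$ if $l_j=0$. We shall see that $m_j=\partial\log C/\partial\log l_j$ and $\sum_jm_j=1$. Thus $m_j$ is the share of the $j$-th needle in the growth of the capacity under a dilation.

\begin{define}
A star is \textit{self-similar} if $m_j=p_j$ for all $j$. Equivalently, the speeds \eqref{model} of its non-zero needles are proportional to their lengths. Its \textit{effective number of needles} is $N_{\rm eff}:=\big(\sum_jp_j^2\big)^{-1}$. The directions are \textit{non-resonant} if no difference $\alpha_i-\alpha_j$ is congruent to $2\pi/q$ modulo $2\pi$.
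\end{define}

A star with $n$ equal needles has $N_{\rm eff}=n$. For $\eta=1$, non-resonance means that no two directions form an angle of $120^\circ$.

One ingredient of our analysis is the following inequality of Brunn--Minkowski type.

\begin{proposition}\label{concave}
If $q\ge1/a_*$, then $\Psi(y):=C(y_1^{1/q},\dots,y_N^{1/q})^q$ is concave on $[0,\infty)^N$. If $q>1/a_*$, it is strictly concave on the open simplex $\{y_j>0,\ \sum_jy_j=1\}$.
\end{proposition}

Our main result reads as follows.

\begin{thm}\label{main}
Let $\eta>0$ and $N\ge2$. Every solution of \eqref{model} exists for all $t\ge0$, and the following hold.
\begin{enumerate}
\item The limit $l^\infty:=\lim_{t\to\infty}t^{-2/(2+\eta)}\,l(t)$ exists and is a self-similar star. Say that the $j$-th needle \emph{survives} if $l^\infty_j>0$. Every needle that does not survive lies between two consecutive survivors, in a sector of opening at most $2\pi/q$.

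\item If the directions are non-resonant, then for Lebesgue almost every $l(0)$ the limit star satisfies
$$\frac1{N_{\rm eff}}\ge\frac{2n-q}{2n^2}\qquad\text{for every integer }n\ge1.$$
In particular, $N_{\rm eff}\le2q$ if $q$ is an integer, and $N_{\rm eff}\le6$ if $\eta=1$.

\item For every $N$ there are non-resonant directions and a non-empty open set of initial lengths for which all $N$ needles survive.

\item If $a_*>1/q$, then all needles survive and $l^\infty$ does not depend on $l(0)$. If the directions are equally spaced and $N\ge3$, then $l^\infty$ is a regular star with $N$ needles for every $l(0)$ if and only if
$$\eta<\frac4{N-2},\qquad\text{or}\qquad\eta=\frac4{N-2}\ \text{ and $N$ is odd}.$$
\end{enumerate}
\end{thm}

Thus the prediction of at most six branches fails for the literal count, by (3), but holds for the effective count, by (2). The bound is asymptotically attained: for $\eta<1$, six equally spaced needles always grow into the regular star, while the bound $18/(6-q)$ given by $n=3$ tends to $6$ as $\eta\to1^-$. We do not know whether non-resonance is needed in (2).

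Section 2 contains the facts on conformal maps and on gradient inequalities that we use. In Section 3 we compute the first two derivatives of the capacity, prove Proposition \ref{concave} and estimate the screening of short needles. The four parts of Theorem \ref{main} are proved in Section 4.

\section{Tools and preliminary facts}

\subsection{Conformal maps and stars}

The facts on starlike maps and kernel convergence used here can be found in \cite{pom}. Suppose that all $l_j$ are positive. The Schwarz--Christoffel formula gives
\begin{equation}\label{SC}
f(z)=Cz\prod_{k=1}^N\left(1-\frac{e^{i\varphi_k}}{z}\right)^{a_k},\qquad\varphi_1<\dots<\varphi_N<\varphi_1+2\pi.
\end{equation}
Here $e^{i\varphi_k}$ corresponds to the corner at the origin between the needles $k$ and $k+1$. Moreover, $\zeta_j=e^{i\theta_j}$ with $\varphi_{j-1}<\theta_j<\varphi_j$, where $\varphi_0:=\varphi_N-2\pi$. Conversely, for every choice of $C$ and $\varphi$, the function \eqref{SC} is starlike, and it omits a star with the given directions, up to a rotation.

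Put $u_j:=\log l_j$ and
$$V(\theta):=\sum_ka_k\log\left|2\sin\frac{\theta-\varphi_k}2\right|,\qquad A(\theta):=V'(\theta)=\sum_k\frac{a_k}2\cot\frac{\theta-\varphi_k}2.$$
The function $A$ decreases from $+\infty$ to $-\infty$ on each interval $(\varphi_{j-1},\varphi_j)$, and
\begin{equation}\label{lengths}
A(\theta_j)=0,\qquad u_j=\log C+V(\theta_j).
\end{equation}
If some lengths vanish, we apply these formulas, and the results derived from them, to the star formed by the remaining needles.

Let $G=\log|f^{-1}|$ be the Green function with pole at infinity. Expanding $f$ at $\zeta_j$, we get
\begin{equation}\label{green}
\frac{4m_j}{l_j}=\lim_{r\to0^+}\frac{G\big((l_j+r)e^{i\alpha_j}\big)^2}{r}.
\end{equation}
Hence $m_j$ does not increase when other needles are lengthened or added.

By Carath\'eodory's kernel theorem, $f$ and $C$ depend continuously on the star in the Hausdorff metric. Opening the slit near a tip by a square root and using Schwarz reflection, we see that $\zeta_j$ and $m_j$ are continuous functions of $l$ on $\{l_j>0\}$.

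\subsection{A gradient inequality}

A set is \textit{definable in $\mathbb{R}_{\rm an,exp}$} if it can be described by a first-order formula in the field operations, the order, the exponential and the restrictions of analytic functions to compact boxes. This structure is o-minimal \cite{DM}. Therefore Kurdyka's extension of the \L ojasiewicz inequality applies to it.

\begin{thm}[{\cite[Theorem 1]{kur}}]\label{kurdyka}
Let $U\subset\mathbb{R}^N$ be open and bounded, and let $F:U\to(0,\infty)$ be differentiable and definable in $\mathbb{R}_{\rm an,exp}$. Then there are $r,c>0$ and a positive increasing $C^1$ function $\psi$ on $(0,r)$ such that $|\nabla(\psi\circ F)|\ge c$ at every point where $F<r$.
\end{thm}

By \eqref{lengths}, the graph of $l\mapsto C(l)$ on $(0,\infty)^N$ is the projection of a set described by logarithms and by trigonometric functions of bounded arguments. So $C$ is definable in $\mathbb{R}_{\rm an,exp}$.

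\section{Properties of the capacity}

Until Lemma \ref{short}, all lengths are positive. We begin with the partial fraction expansion of $1/A$.

\begin{lemma}\label{fractions}
We have $\sum_jm_j=1$ and
\begin{equation}\label{AB}
-\frac1{A(\theta)}=B(\theta):=\sum_jm_j\cot\frac{\theta-\theta_j}2.
\end{equation}
Moreover, $m_j=-1/(2A'(\theta_j))$, and the matrix
$$U_{jk}:=\frac{m_ja_k}{2\sin^2\frac{\theta_j-\varphi_k}2}$$
is doubly stochastic.
\end{lemma}

\begin{proof}
Since $\sum_ka_k=2$, formula \eqref{SC} gives
$$h(z):=\frac{zf'(z)}{f(z)}=\sum_k\frac{a_k}2\,\frac{z+e^{i\varphi_k}}{z-e^{i\varphi_k}},\qquad h(e^{i\theta})=-iA(\theta).$$
The rational function $1/h$ has simple poles at the points $\zeta_j$ and no others. It equals $1$ at infinity and $-1$ at the origin. Hence
$$\frac1{h(z)}=\sum_j\mu_j\frac{z+\zeta_j}{z-\zeta_j},\qquad\sum_j\mu_j=1.$$
On the unit circle this is \eqref{AB} with $\mu_j$ in place of $m_j$, so $\mu_j=-1/(2A'(\theta_j))>0$. The residue of $f/(zf')$ at $\zeta_j$ has modulus $l_j/|f''(\zeta_j)|$, so $\mu_j=m_j$.

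The relation $-2m_jA'(\theta_j)=1$ says that $\sum_kU_{jk}=1$. The pole of $A$ at $\varphi_k$ has residue $a_k$. Therefore $B(\varphi_k)=0$ and $B'(\varphi_k)=-1/a_k$, and the latter says that $\sum_jU_{jk}=1$.
\end{proof}

For $\delta\in\mathbb{C}^N$ we define
$$Q(\delta):=\sum_{i<j}\frac{m_im_j\,|\delta_i-\delta_j|^2}{\sin^2\frac{\theta_i-\theta_j}2},\qquad\Var(\delta):=\sum_jm_j|\delta_j|^2-\Big|\sum_jm_j\delta_j\Big|^2.$$
Both forms are unchanged when the same constant is added to all $\delta_j$. The first identity in the next lemma is a case of Hadamard's variational formula.

\begin{lemma}\label{derivatives}
The function $\log C$ is real analytic in $u\in\mathbb{R}^N$, and
\begin{equation}\label{dm}
\frac{\partial\log C}{\partial u_j}=m_j,\qquad\frac{\partial m_j}{\partial u_i}=-\frac{m_im_j}{\sin^2\frac{\theta_i-\theta_j}2}\quad(i\ne j),\qquad\sum_i\frac{\partial m_j}{\partial u_i}=0.
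\end{equation}
In particular, the Hessian of $\log C$ is $Q$. Furthermore,
\begin{equation}\label{upper}
Q(\delta)\le\frac1{a_*}\Var(\delta)\qquad\text{for all }\delta.
\end{equation}
\end{lemma}

\begin{proof}
Keep $C$ fixed and replace $\varphi$ by $\varphi+s\varepsilon$, where $\varepsilon\in\mathbb{R}^N$ and $\sum_ka_k\varepsilon_k=0$. A dot denotes the derivative at $s=0$. By \eqref{lengths},
$$\delta_j:=\dot u_j=D(\theta_j),\qquad\text{where}\quad D(\theta):=\dot V(\theta)=-\sum_k\frac{a_k\varepsilon_k}2\cot\frac{\theta-\varphi_k}2.$$
Write $c_{jk}:=\cot\frac{\theta_j-\varphi_k}2$. Then $\sum_jm_jc_{jk}=-B(\varphi_k)=0$, and the column sums of $U$ give $\sum_jm_jc_{jk}^2=2/a_k-1$. For $k\ne k'$, the identity
$$\cot x\cot y=-1+\cot(x-y)(\cot y-\cot x)$$
gives $\sum_jm_jc_{jk}c_{jk'}=-1$. Consequently,
\begin{equation}\label{isometry}
\sum_jm_j\delta_j=0,\qquad\sum_jm_j\delta_j^2=\frac12\sum_ka_k\varepsilon_k^2.
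\end{equation}
It follows that the analytic map $(\log C,\varphi)\mapsto u$, with $\sum_ka_k\varphi_k$ held fixed, has an invertible differential. This proves analyticity and the first identity in \eqref{dm}. It also shows that every real $\delta$ with $\sum_jm_j\delta_j=0$ comes from some $\varepsilon$.

Next, let $E:=DB$. Since $B$ vanishes at the poles of $D$,
$$E(\theta)=\sum_im_i\delta_i\cot\frac{\theta-\theta_i}2+\text{const}.$$
From $B=-1/A$ and $\dot A=D'$ we obtain $\dot B=D'B^2=E'B-EB'$. Fix $j$. The function $R:=E-\delta_jB$ is regular at $\theta_j$, and $\dot B=R'B-RB'$. Comparing residues at $\theta_j$, we find $2\dot m_j=4m_jR'(\theta_j)$, that is,
$$\dot m_j=m_j\sum_{i\ne j}\frac{m_i(\delta_j-\delta_i)}{\sin^2\frac{\theta_i-\theta_j}2}.$$
As $m_j$ is invariant under dilations, this proves the rest of \eqref{dm}.

Finally, differentiating \eqref{lengths} gives
$$\dot\theta_j=\sum_kU_{jk}\varepsilon_k,\qquad m_j\ddot u_j=-\frac12\sum_kU_{jk}(\varepsilon_k-\dot\theta_j)^2.$$
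The capacity is constant along the variation, so $Q(\delta)+\sum_jm_j\ddot u_j=0$. Since $U$ is doubly stochastic, \eqref{isometry} yields
$$Q(\delta)=\frac12\sum_k\varepsilon_k^2-\frac12\sum_j\dot\theta_j^2\le\frac1{2a_*}\sum_ka_k\varepsilon_k^2=\frac1{a_*}\Var(\delta).$$
For complex $\delta$, apply this to the real and imaginary parts.
\end{proof}

Taking a coordinate vector in \eqref{upper} and using \eqref{dm}, we get
\begin{equation}\label{rows}
\sum_{i\ne j}\left|\frac{\partial m_j}{\partial u_i}\right|=\sum_{i\ne j}\left|\frac{\partial m_i}{\partial u_j}\right|=\frac{\partial m_j}{\partial u_j}\le\frac{m_j}{a_*}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{concave}]
Along a line $y+sv$ in the open orthant we have $\dot u_j=\delta_j:=v_j/(qy_j)$ and $\ddot u_j=-q\delta_j^2$. By Lemma \ref{derivatives},
\begin{equation}\label{psi}
\ddot\Psi=q\Psi\,\big(Q(\delta)-q\Var(\delta)\big).
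\end{equation}
If $q\ge1/a_*$, this is non-positive by \eqref{upper}, and concavity extends to the boundary by continuity. If $q>1/a_*$, it is negative unless $v$ is a multiple of $y$. No non-zero multiple of $y$ is tangent to the simplex.
\end{proof}

The number six comes from the following lower bound for $Q$.

\begin{lemma}\label{fejer}
Let $\widehat m_k:=\sum_jm_j\zeta_j^k$. For an integer $n\ge1$ and $\delta=(\zeta_1^n,\dots,\zeta_N^n)$, we have $\Var(\delta)=1-|\widehat m_n|^2$ and
$$Q(\delta)=2\sum_{|k|<n}(n-|k|)\,|\widehat m_k|^2-2n^2\sum_jm_j^2\ \ge\ 2n-2n^2\sum_jm_j^2.$$
\end{lemma}

\begin{proof}
The formula for the variance is immediate. Consider the Fej\'er kernel
$$F_n(\theta):=\frac{\sin^2(n\theta/2)}{\sin^2(\theta/2)}=\sum_{|k|<n}(n-|k|)e^{ik\theta}.$$
We have $Q(\delta)=2\sum_{i\ne j}m_im_jF_n(\theta_i-\theta_j)$. Add and subtract the terms with $i=j$, using $F_n(0)=n^2$. The inequality follows from $\widehat m_0=1$.
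\end{proof}

\begin{rmk}\label{regular}
For the regular star, the $\theta_j$ are equally spaced and $m_j=1/N$. The vectors of Lemma \ref{fejer} with $1\le n\le N-1$ then diagonalize both forms, with $\Var=1$ and $Q=2n(N-n)/N$. Hence the maximum of $Q/\Var$ is $N/2$ for even $N$ and $(N^2-1)/(2N)$ for odd $N$. These are the thresholds of linear stability; compare \cite{CM,DH}.
\end{rmk}

It remains to understand needles that are much shorter than their neighbours.

\begin{lemma}\label{short}
Let $W$ be an open sector of opening $\Theta\le2\pi$, bounded by the directions $\alpha_i$ and $\alpha_{i'}$ and containing the direction $\alpha_j$. We allow $i=i'$. Suppose that all lengths lie in $[0,1]$ and that $l_i,l_{i'}\ge c>0$. There is a constant $K$, depending only on $c$ and on the directions, such that:
\begin{enumerate}
\item[(a)] $m_j\le K\,l_j^{2\pi/\Theta}$;
\item[(b)] $m_j\ge K^{-1}l_j^{2\pi/\Theta}$, provided that no needle inside $W$ is longer than the $j$-th.
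\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon:=l_j$, which we may assume positive. By the monotonicity noted after \eqref{green}, it suffices to treat two one-parameter families of stars. For (a), keep only the needles $i$ and $i'$, with length $c$, and the needle $j$. For (b), give length $\epsilon$ to all needles inside $W$ and length $1$ to the others. We show that $m_j\asymp\epsilon^{2\pi/\Theta}$ in both families. By continuity, only small $\epsilon$ matter.

Rotate so that $W=\{0<\arg z<\Theta\}$. Remove from $W$ the unit segments in the directions of the short needles, and call the resulting domain $\Omega$. The power $z^{\pi/\Theta}$ maps $\Omega$ onto a simply connected domain that differs from the upper half-plane by a bounded set. Let $g$ map this domain conformally onto the upper half-plane, with $g(w)=w+O(1/w)$ at infinity. Put $H(z):=\operatorname{Im}g(z^{\pi/\Theta})$.

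The function $H$ is positive and harmonic in $\Omega$ and vanishes on $\partial\Omega$. It satisfies $H(z)\asymp\operatorname{Im}z^{\pi/\Theta}$ for large $z$, and $H((1+r)e^{i\alpha_j})\asymp\sqrt r$ as $r\to0^+$.

For $\epsilon\le c/4$, the Green function $G$ lies between the Green functions of the stars of the same family with $\epsilon=0$ and $\epsilon=c/4$. By Hopf's lemma, each of these two is comparable to $\sin(\pi\arg z/\Theta)$ on the arc $W\cap\{|z|=c/2\}$. Hence, uniformly for small $\epsilon$,
$$G(z)\asymp\epsilon^{\pi/\Theta}H(z/\epsilon)$$
on this arc. The maximum principle extends the estimate to $\epsilon\Omega\cap\{|z|<c/2\}$. Now \eqref{green} gives $m_j/\epsilon\asymp\epsilon^{2\pi/\Theta}/\epsilon$.
\end{proof}

\section{The needle flow}

We first pass to scale-free variables. Put
$$\kappa:=\frac\eta2,\qquad\Lambda:=\Big(\sum_jl_j^q\Big)^{1/q},\qquad x_j:=\frac{l_j}\Lambda,\qquad\rho_j:=\frac{m_j}{p_j},\qquad\sigma:=\sum_jp_j\rho_j^\kappa.$$
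Then $p_j=x_j^q$ and $q\kappa=1+\kappa$. The \textit{shape} $x$ belongs to the compact set
$$\Sigma:=\Big\{x\in[0,1]^N:\ \sum_jx_j^q=1\Big\}.$$
Introduce the time $\tau$ by $d\tau=(2/\Lambda^q)^\kappa dt$, and denote $d/d\tau$ by a prime. By \eqref{weights}, the system \eqref{model} becomes
\begin{equation}\label{flow}
u_j'=\rho_j^\kappa,\qquad\text{and hence}\qquad\Lambda'=\sigma\Lambda,\qquad x_j'=x_j(\rho_j^\kappa-\sigma).
\end{equation}

Apply Lemma \ref{short}(a) with $i=i'$ a longest needle and $\Theta=2\pi$. This gives $m_j\le Kx_j$. Therefore $x_j\rho_j^\kappa=(m_j/x_j)^\kappa$ is bounded, and so are $\sigma$ and $x'$. The lengths increase, and do so at most exponentially in $\tau$, so solutions exist for all $\tau\ge0$. Since $\Lambda$ increases, $t\to\infty$ as $\tau\to\infty$.

The dilation invariant function
$$\Phi:=\log C-\log\Lambda$$
is continuous on $\Sigma$. By \eqref{dm},
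\begin{equation}\label{gradient}
\frac{\partial\Phi}{\partial u_j}=m_j-p_j=p_j(\rho_j-1).
\end{equation}
Since $\sum_j(m_j-p_j)=0$, along every solution we have
\begin{equation}\label{lyapunov}
\Phi'=\sum_jp_j(\rho_j-1)(\rho_j^\kappa-1)\ge0.
\end{equation}

Given a shape $\hat x\in\Sigma$, an \textit{empty sector} of $\hat x$ is a sector between two consecutive non-zero needles that contains at least one of the directions $\alpha_j$. Lemma \ref{short} shows what happens to the short needles inside such a sector.

\begin{table}[h]
\begin{tabular}{|c|c|}
\hline
\textbf{Opening of the empty sector}&\textbf{Behaviour as $x\to\hat x$}\\
\hline
$\Theta>2\pi/q$&$\rho_j\to\infty$ for the longest needle inside\\
\hline
$\Theta=2\pi/q$&$\rho_j$ is bounded for all needles inside\\
\hline
$\Theta<2\pi/q$&$\rho_j\to0$ for all needles inside\\
\hline
\end{tabular}
\caption{Screening in an empty sector.}\label{table}
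\end{table}

\subsection{Convergence}

Fix a solution. By \eqref{lyapunov}, $\Phi$ increases to a finite limit $\Phi_\infty$.

\begin{lemma}\label{limits}
Every limit point $\hat x$ of $x(\tau)$ as $\tau\to\infty$ is self-similar, and its empty sectors have opening at most $2\pi/q$.
\end{lemma}

\begin{proof}
Let $x(\tau_n)\to\hat x$ with $\tau_n\to\infty$. Suppose that $\hat x_j>0$ and $\rho_j(\hat x)\ne1$. All terms in \eqref{lyapunov} are non-negative, $\rho_j$ is continuous at $\hat x$, and $x'$ is bounded. So $\Phi'$ is bounded below by a positive constant on intervals of fixed length starting at $\tau_n$, for all large $n$. This contradicts the boundedness of $\Phi$. Hence $\hat x$ is self-similar.

Suppose now that $\hat x$ has an empty sector $W$ with $\gamma:=q-2\pi/\Theta>0$. Choose $c,s>0$ such that, for large $n$, the two needles bounding $W$ have normalized length at least $c$ throughout $[\tau_n,\tau_n+s]$. Let $\ell(\tau)$ be the largest $x_j(\tau)$ among the needles inside $W$. Then $\ell(\tau_n)\to0$.

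On these intervals, Lemma \ref{short}(b) gives $\rho_j\ge K^{-1}\ell^{-\gamma}$ whenever $j$ realizes $\ell$. Recall that $\sigma$ is bounded. So there is $c_1>0$ such that, for every sufficiently small $\epsilon_0$,
$$\rho_j\ge2\qquad\text{and}\qquad\ell'\ge c_1\ell^{1-\gamma\kappa}$$
hold for almost all times at which $\ell\le\epsilon_0$. The first of these inequalities holds at all such times. Thus $\ell$ reaches $\epsilon_0$ within time $\epsilon_0^{\gamma\kappa}/(c_1\gamma\kappa)$, which is less than $s$ if $\epsilon_0$ is small.

A limit point of the shapes at these hitting times has a needle with $x_j=\epsilon_0$ and $\rho_j\ge2$. This contradicts the first part of the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{limits} and Table \ref{table}, all $\rho_j$ are bounded near each limit point. By compactness, they are bounded along the whole solution, say by $\rho_{\max}$.

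Use the coordinates $w_j:=l_j^{q/2}$ and evaluate at the normalized point $w_j=\sqrt{p_j}$. By \eqref{gradient} and \eqref{flow},
$$|\nabla_w\Phi|^2=\frac4{q^2}\sum_jp_j(\rho_j-1)^2,\qquad|w'|^2=\frac{q^2}4\sum_jp_j(\rho_j^\kappa-\sigma)^2\le\frac{q^2}4\sum_jp_j(\rho_j^\kappa-1)^2.$$
On $[0,\rho_{\max}]$, the quotient $(\rho^\kappa-1)/(\rho-1)$ lies between two positive constants. Hence \eqref{lyapunov} gives
$$\Phi'\ge c_2\,|\nabla_w\Phi|\,|w'|$$
for some $c_2>0$.

If $\Phi=\Phi_\infty$ at a finite time, the shape is constant from then on. Otherwise, apply Theorem \ref{kurdyka} to $F:=\Phi_\infty-\Phi$ on $\{w\in(0,2)^N:F(w)>0\}$. For large $\tau$ we obtain
$$-\frac{d}{d\tau}\psi(F)=\frac{d\psi}{dF}\,\Phi'\ge c\,c_2\,|w'|.$$
As $\psi$ is positive, the path $w$ has finite length. So $x(\tau)$ converges, and its limit has the properties stated in Lemma \ref{limits}.

Finally, $\rho_j\to1$ for the survivors, while for the other needles $p_j\to0$ and $\rho_j$ is bounded. Therefore $\sigma\to1$. Since $d\Lambda/dt=2^\kappa\sigma\Lambda^{-\kappa}$, we get
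$$\Lambda^{1+\kappa}\sim2^\kappa(1+\kappa)\,t,$$
and $1/(1+\kappa)=2/(2+\eta)$.
\end{proof}

\subsection{The effective number of survivors}

Call a self-similar shape \textit{unstable} if the star formed by its non-zero needles satisfies $Q(\delta)>q\Var(\delta)$ for some $\delta$. We show that such shapes are almost never reached, by the classical cone argument of invariant manifold theory. The flow is not smooth at the boundary of $\Sigma$, so we work in the variables $u$.

\begin{lemma}\label{null}
Let $\mathcal{B}$ be the set of unstable self-similar shapes all of whose empty sectors have opening less than $2\pi/q$. The initial data whose limit shape belongs to $\mathcal{B}$ form a set of measure zero.
\end{lemma}

\begin{proof}
Fix $\hat x\in\mathcal{B}$. Let $I:=\{j:\hat x_j>0\}$, and let $\hat m_j=\hat p_j$ be its weights. The vector field $X_j(u):=\rho_j^\kappa$ satisfies
$$\frac{\partial X_j}{\partial u_i}=\kappa\rho_j^\kappa\left(\frac1{m_j}\frac{\partial m_j}{\partial u_i}-q\,\mathbf 1_{i=j}+q\,p_i\right).$$
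We compute the limit of this matrix as $x\to\hat x$.

If $j\notin I$, the bracket is bounded by \eqref{rows}, and $\rho_j\to0$ by Table \ref{table}. If $j\in I$ and $i\notin I$, then $|\partial m_j/\partial u_i|\le m_i/a_*\to0$ and $p_i\to0$. In both cases the entry tends to zero. By \eqref{dm} and continuity, the entries with $i,j\in I$ converge to the corresponding entries for the star formed by the needles in $I$. Thus
$$DX\longrightarrow J:=J_I\oplus0.$$

Equip $\mathbb{R}^N$ with the norm $|\delta|^2:=\sum_{j\in I}\hat m_j\delta_j^2+\sum_{j\notin I}\delta_j^2$. Then $J$ is self-adjoint, with quadratic form $\kappa(Q-q\Var)$ in the coordinates of $I$. It has a positive eigenvalue because $\hat x$ is unstable. Let $\mu$ be the least positive eigenvalue, and let $P$ be the orthogonal projection onto the span of the eigenvectors with positive eigenvalues. Note that $P\delta=0$ whenever $\delta$ is constant on $I$.

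Choose $k\in I$. For $r>0$, consider the convex set $\mathcal{U}\subset\mathbb{R}^N$ defined by
$$\Big|u_j-u_k-\log\frac{\hat x_j}{\hat x_k}\Big|<r\quad(j\in I),\qquad u_j-u_k<-\frac1r\quad(j\notin I).$$
It consists of the stars with positive lengths whose shape lies in a certain open neighbourhood of $\hat x$ in $\Sigma$. Take $r$ so small that $\|DX-J\|\le\mu/4$ on $\mathcal{U}$.

Let $\Delta$ be the difference of two solutions that stay in $\mathcal{U}$ for all $\tau\ge0$. Put $\Delta_+:=P\Delta$ and $\Delta_-:=\Delta-\Delta_+$. By the definition of $\mathcal{U}$, the component $\Delta_+$ is bounded. By convexity, $|\Delta'-J\Delta|\le\frac\mu4|\Delta|$. Hence, as long as $|\Delta_+|\ge|\Delta_-|$,
$$\big(|\Delta_+|^2-|\Delta_-|^2\big)'\ge2\mu|\Delta_+|^2-\frac\mu2|\Delta|^2\ge\mu\big(|\Delta_+|^2-|\Delta_-|^2\big).$$
If $|\Delta_+(0)|>|\Delta_-(0)|$, then $\Delta_+$ grows exponentially, which is impossible. So the points whose forward orbit stays in $\mathcal{U}$ lie on a Lipschitz graph over $\ker P$. They form a null set.

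By Lindel\"of's theorem, countably many of the above neighbourhoods cover $\mathcal{B}$. A solution with limit shape in $\mathcal{B}$ stays in one of the corresponding sets $\mathcal{U}$ from some integer time on. The time maps of the flow are local diffeomorphisms, so preimages of null sets are null. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By part (1) and non-resonance, all empty sectors of a limit shape have opening less than $2\pi/q$. By Lemma \ref{null}, for almost every $l(0)$ the star of the survivors satisfies $Q\le q\Var$. Lemma \ref{fejer} and the equalities $m_j=p_j$ now give
$$2n-2n^2\sum_jp_j^2\le q.$$
If $q$ is an integer, take $n=q$.
\end{proof}

\begin{rmk}
Let $\eta=1$. Suppose that the directions are non-resonant and that consecutive ones form angles smaller than $120^\circ$. By part (1), consecutive survivors also form angles smaller than $120^\circ$. So at least four needles always survive, while $N_{\rm eff}\le6$ for almost all initial lengths.
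\end{rmk}

\subsection{Many survivors}

The idea is that a wide empty sector always lets a new needle grow, even one that is very close to its side.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Normalize $l_1=1$ and regard $\Phi$ as a function of $(l_2,\dots,l_N)$. By induction on $N$, we construct non-resonant directions with
$$\alpha_N-\alpha_1<2\pi-\frac{2\pi}q$$
and a compact box $Y\subset(0,\infty)^{N-1}$ such that
\begin{equation}\label{trap}
\max_Y\Phi>\max_{\partial Y}\Phi.
\end{equation}
This suffices. Indeed, by \eqref{lyapunov}, a solution that starts in $Y$ with $\Phi>\max_{\partial Y}\Phi$ never leaves $Y$.

For $N=1$, the box is a point with empty boundary. Given the construction for $N$, add the direction $\alpha_N+\beta$ with small $\beta>0$, and denote the new length by $s$. Let $b:=\min_Yl_N$, and consider the new function $\Phi_\beta$ on $Y\times[0,b]$.

As $\beta\to0$, the new needle merges into the $N$-th one. So $\Phi_\beta$ converges uniformly to
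$$\log C(l)-\frac1q\log\Big(s^q+\sum_{j\le N}l_j^q\Big).$$
The maximum of this function on $Y\times[0,b]$ is $\max_Y\Phi$. By \eqref{trap}, this exceeds its maximum on $(\partial Y\times[0,b])\cup(Y\times\{b\})$. Fix $\beta$ so small that the same strict inequality holds for $\Phi_\beta$ and that $\alpha_N+\beta-\alpha_1<2\pi-2\pi/q$. Avoiding finitely many values of $\beta$, we also preserve non-resonance.

At the points of $Y\times\{0\}$, the new direction lies in an empty sector of opening greater than $2\pi/q$. By Table \ref{table} and \eqref{gradient}, $\Phi_\beta$ is strictly increasing in $s$ for small $s$. So its maximum is not attained on $Y\times\{0\}$ either. Therefore the box $Y\times[b',b]$ satisfies \eqref{trap} for small $b'>0$.
\end{proof}

\subsection{Global stability}

On the simplex $\{\sum_jp_j=1\}$ we have $\Psi=e^{q\Phi}$. By \eqref{gradient}, the self-similar shapes with positive lengths are exactly the critical points of $\Psi$ on the open simplex.

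\begin{proof}[Proof of Theorem \ref{main}(4)]
Suppose that $a_*>1/q$. An empty sector would have opening at least $2\pi a_*>2\pi/q$. So, by part (1), all needles survive. By Proposition \ref{concave}, $\Psi$ has at most one critical point on the open simplex. Together with the asymptotics of $\Lambda$ found above, this determines $l^\infty$.

From now on, let $a_k=2/N$ for all $k$, with $N\ge3$. The regular star is self-similar by symmetry, and $\eta=4/(N-2)$ corresponds to $q=N/2$. The case $q>N/2$ has just been settled. Four cases remain.

\smallskip
\textit{Case $q\le N/3$.} Since $N/3<(N^2-1)/(2N)$, the regular star is unstable by Remark \ref{regular}. By Lemma \ref{null}, almost no solution converges to it.

\smallskip
\textit{Case $N/3<q<N/2$.} Let $\Phi_0$ be the maximum of $\Phi$ on the face $\{x\in\Sigma:x_N=0\}$, and let $\mathcal{M}$ be the compact set on which it is attained.

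We claim that $x_1,x_{N-1}>0$ on $\mathcal{M}$. Otherwise, one of these two needles lies in an empty sector of opening at least $6\pi/N>2\pi/q$. Giving it a small positive length increases $\Phi$ within the face, by Table \ref{table} and \eqref{gradient}. This proves the claim.

Hence, by Lemma \ref{short}(a), near $\mathcal{M}$ we have
$$\rho_N\le Kx_N^{N/2-q}<1,$$
and this remains true when $l_N$ is decreased. By \eqref{gradient}, deleting the $N$-th needle strictly increases $\Phi$. So $\mathcal{M}$ has a compact neighbourhood in $\Sigma$, not containing the regular shape, on which $\Phi<\Phi_0$ outside $\mathcal{M}$. By \eqref{lyapunov}, solutions that start close enough to $\mathcal{M}$ never leave this neighbourhood.

\smallskip
\textit{Case $q=N/2$, $N$ even.} For $-1<b<1$, the function $(z^q+2b+z^{-q})^{1/q}$ omits a star of capacity $1$ for which $l_j^q$ equals $2+2b$ and $2-2b$ alternately. So $\Psi$ is constant along a segment of the simplex passing through the regular shape. The regular shape is a critical point of the concave function $\Psi$, hence a maximum point. All points of the segment are therefore maximum points. Each of them gives a solution of constant shape.

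\smallskip
\textit{Case $q=N/2$, $N$ odd.} By Remark \ref{regular} and \eqref{psi}, the regular shape $p^*$ is a strict local maximum of $\Psi$. By concavity, it is the only maximum point on the closed simplex. Fix a solution and let $\hat p$ be its limit shape.

We first show that every $\rho_j$ converges. Put
$$T(\theta):=\prod_k2\sin\frac{\theta-\varphi_k}2,\qquad\text{so that}\quad V=\frac2N\log|T|.$$
By \eqref{lengths} and Lemma \ref{fractions},
$$p_j=\frac{|T(\theta_j)|}{\sum_i|T(\theta_i)|},\qquad m_j=\frac{N|T(\theta_j)|}{4|T''(\theta_j)|},\qquad\rho_j=\frac{N\sum_i|T(\theta_i)|}{4|T''(\theta_j)|},$$
where the derivatives are taken in $\theta$. The normalized maps $f/C$ converge. By \eqref{SC}, so does the polynomial $\prod_k(1-e^{i\varphi_k}/z)$. Hence $T$ converges, and so do its critical points $\theta_j$. As the $\rho_j$ are bounded, each of them has a finite limit $\hat\rho_j$.

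Since $\sigma\to1$ and $x_j\le1$, equation \eqref{flow} forces $\hat\rho_j\le1$ for all $j$. The function $\Psi$ is concave and homogeneous of degree one, and $\partial\Psi/\partial y_j=\Psi\rho_j$ on the open simplex. Therefore
$$\Psi(p^*)\le\Psi(p(\tau))\sum_jp_j^*\rho_j(\tau).$$
Letting $\tau\to\infty$, we get $\Psi(p^*)\le\Psi(\hat p)$. Thus $\hat p=p^*$.
\end{proof}

\begin{rmk}
For odd $N$, local and global stability have different thresholds. Suppose that
$$\frac4{N-2}<\eta<\frac{4N}{N^2-2N-1}.$$
By Remark \ref{regular} and \eqref{psi}, the regular star is a non-degenerate local maximum of $\Phi$. So it attracts all nearby shapes, by \eqref{lyapunov} and part (1). Yet the case $N/3<q<N/2$ above provides an open set of solutions that stay away from it. For three needles, this happens when $4<\eta<6$.
\end{rmk}

\end{document}
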